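\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[hmargin=3.2cm,vmargin=3.2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\dlog}{dlog}
\newcommand{\Q}{\mathbf Q}
\newcommand{\C}{\mathbf C}
\newcommand{\Z}{\mathbf Z}
\newcommand{\PP}{\mathbf P}
\newcommand{\V}{\mathbb V}
\newcommand{\M}{\mathcal M}
\newcommand{\MM}{\overline{\mathcal M}}
\newcommand{\Mb}{\overline M}
\newcommand{\HB}{H^{\mathrm{BM}}}
\newcommand{\pr}{\mathrm{pr}}

\title[Abelian covers and spin curves in genus one]{Tautological rings of abelian covers and spin curves in genus one}
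\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the tautological rings of the moduli spaces of $r$-spin curves of genus one and of abelian covers of genus one curves, for any number of markings. Each is isomorphic to the ring of Hodge classes, and we list all relations between boundary strata. These spaces satisfy the generalized Hodge conjecture. In contrast, every non-abelian group gives rise to non-tautological algebraic classes, already in genus zero.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

In genus zero and one, the algebraic part of the cohomology of the moduli space of stable curves can be written down in terms of graphs. The boundary strata span $H^\bullet(\MM_{0,n})$, and the linear relations among them are the WDVV relations \cite{keel,km}. Getzler \cite{getzler} discovered a further relation, in codimension two on $\MM_{1,4}$, and announced that the strata span the even cohomology of $\MM_{1,n}$ subject only to relations of these two kinds. This was proved by Petersen \cite{petersen}. In genus two there are algebraic classes that are not tautological \cite{gp}.

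Many classes of enumerative interest live on finite covers of these spaces. The main examples are the spaces of $r$-spin curves \cite{jarvis}, which carry Witten's class, and the spaces $\MM_{g,n}(BG)$ of admissible $G$-covers of curves of genus $g$ \cite{acv}. They have boundary strata and tautological rings of their own, see \cite{bini,svz,lian}, and one would like generators and relations for them. The results just quoted do not provide these, since the preimage of a stratum usually has many components.

To our knowledge this problem has been open in genus one, even for double covers. Pagani \cite{pagani} treated divisors on spaces of totally ramified abelian covers. Shioda \cite{shioda} and Gordon \cite{gordon} described the algebraic classes on elliptic modular surfaces and on Kuga--Sato varieties, which are birational to some of our spaces, and cusp form motives were located in spaces of admissible covers in \cite{cusp}. The closest result is due to Devkota \cite{devkota}, and concerns a different family of spaces: he shows that strata span the Hodge classes on spaces of multi-scale differentials of genus one, and describes the relations for some signatures.

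We solve the problem for the following class of covers. Let $\Sigma$ be a torus with $n\geq 1$ punctures, and $\Lambda$ a subgroup of finite index in its pure mapping class group. Let $X$ be the normalization of the coarse space $\Mb_{1,n}$ in the quotient of Teichm\"uller space by $\Lambda$. We say that $X$ has \emph{homology level $N$} if $\Lambda$ contains all mapping classes acting trivially on $H_1(\Sigma,\Z/N)$. The punctures are not filled in here. The definition therefore includes every component of the coarse space of $N$-spin curves, with arbitrary twists at the markings, and of $\MM_{1,n}(BG)$ for $G$ abelian of exponent $N$, with arbitrary ramification.

A \emph{stratum} of a cover is a connected component of the locus lying over the curves with a given dual graph. A class is \emph{tautological} if it is a linear combination of classes of closures of strata. In genus at most one, nothing is gained by decorating these with $\psi$- and $\kappa$-classes. We prove three assertions.
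\begin{enumerate}[(A)]
\item Let $X$ have homology level $N$. The part of $H^k(X,\C)$ supported on the strata of codimension at least $c$ is exactly $\bigoplus_{p,q\geq c}H^{p,q}$. In particular $H^{p,p}(X)$ is tautological, and $X$ satisfies the generalized Hodge conjecture.
\item All relations between the strata of such an $X$ come from cyclotomic WDVV relations, modular units, elliptic units and Getzler's relation.
\item Let $G$ be a finite group and $g\in\{0,1\}$. Then all algebraic cohomology classes on $\MM_{g,n}(BG)$ are tautological, for all $n$, if and only if $G$ is abelian.
\end{enumerate}

Let us spell out (B). We need two families of auxiliary spaces. The first is
\[ C_m(N)=\{[y_1:\cdots:y_m]\in\PP^{m-1} \mid y_i\neq 0,\ y_i^N\neq y_j^N \text{ for } i\neq j\}, \]
which covers $M_{0,m+2}=C_m(1)$ by $y\mapsto(0,\infty,y_1^N,\ldots,y_m^N)$. The second, $M_m(N)$, is the coarse moduli space of elliptic curves $E$ with a symplectic basis of $E[N]$ and points $q_1=0,q_2,\ldots,q_m$ such that $q_i-q_j\notin E[N]$ for $i\neq j$. It covers $M_{1,m}$ by $p_i=Nq_i$. We compactify each of these spaces by normalizing the corresponding space of stable curves. On the compactifications we have the following combinations of strata, which we call \emph{basic relations}.
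\begin{enumerate}[(R1)]
\item For $C_m(N)$ and $C_m(1)$: the divisors of the ratios of the linear forms defining the deleted hyperplanes. For $C_m(1)$ these amount to the WDVV relations.
\item For $M_m(N)$: the divisors of the modular units of level $N$.
\item For $M_m(N)$: the divisors of the \emph{elliptic units} $u_a(q_i-q_j)$, where $i<j$ and $0\neq a\in E[N]$. Here $u_a$ is a function on the universal elliptic curve with divisor $12N([a]-[0])$.
\item For $M_m(N)$: the pullbacks of Getzler's relation along the maps to $\Mb_{1,4}$ that retain four markings.
\end{enumerate}
We shall see that the closure of every stratum of $X$ is the image of a finite map $\xi\colon\prod_v\overline P_v\to X$, where $v$ runs over the vertices of the dual graph and each $P_v$ is one of the auxiliary spaces. Assertion (B) says that a combination of strata vanishes in cohomology if and only if it is a combination of the cycles $\xi_*\pr_v^*\rho$, with $\rho$ a basic relation on $\overline P_v$.

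All basic relations are rational equivalences; for Getzler's relation this is a theorem of Pandharipande \cite{pand}. So the tautological Chow ring of $X$ maps isomorphically onto the ring of Hodge classes, and it is Gorenstein. When $N\leq 2$, which covers ordinary spin curves and double covers, it is isomorphic to the whole even cohomology.

Sections \ref{strata}--\ref{fiber} prove (A) and (B). We follow the method of \cite{petersen}: generators and relations are read off from the two lowest weights in the cohomology of the open strata, and these are studied by fibering over a modular curve. The case of the trivial cover is used as an input (Theorem \ref{levelone}). With a level structure there are cusp forms of odd weight, which we discard by passing to classes of type $(p,p)$, as in \cite{devkota}. In Section \ref{strata} we identify the strata of $X$ and reduce to statements about $M_m(N)$. In Section \ref{modular} we reduce these to statements about a single fiber over the modular curve. In Section \ref{fiber} we show that the only new invariant classes on this fiber, in the relevant weights, are those of the elliptic units. Section \ref{nonabelian} proves (C).

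Everything is over $\C$. Cohomology and Chow groups have rational coefficients unless others are indicated. For a mixed Hodge structure $H$ we put $H^{p,q}=\gr_F^p\gr^W_{p+q}H_\C$; this is an exact functor of $H$.

\section{The strata and their weights}\label{strata}

This section deduces (A) and (B) from two theorems about $M_m(N)$, which are proved in the next two sections.

\subsection{Description of the strata}

Let $(E,p_1,\ldots,p_m)$ be a smooth pointed curve of genus one, with origin $p_1$. The mod $N$ homology of the punctured curve is dual to $H_1(E,\{p_1,\ldots,p_m\};\Z/N)$. A path from $p_1$ to $p_i$ lifts under multiplication by $N$ to a path from $0$ to a point $q_i$ with $Nq_i=p_i$. This gives a bijection between such points and the relative classes with boundary $p_i-p_1$. Hence $M_m(N)$ is the quotient of Teichm\"uller space by the kernel of the action on the mod $N$ homology of the punctured surface. The spaces of homology level $N$ are thus the quotients of $\Mb_n(N)$ by subgroups of its deck group over $\Mb_{1,n}$.

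If $G$ is abelian of exponent $N$, a $G$-cover is given by a homomorphism $H_1(\Sigma,\Z/N)\to G$, so the components of $\MM_{1,n}(BG)$ have homology level $N$. Taking the identity homomorphism shows that $\Mb_n(N)$ is itself the coarse space of such a component. For spin curves, suppose that $\sum a_i=Nd$. The $N$th roots of $\omega_E(\sum a_ip_i)$ are the twists of $\mathcal O(d[0]+\sum a_i([q_i]-[0]))$ by $N$-torsion line bundles. They have no monodromy over $M_n(N)$, so spin spaces also have homology level $N$.

Fix $X$ of homology level $N$. It is the quotient by $\Lambda$ of the augmented Teichm\"uller space, see \cite{hv}. Locally, $X$ with its boundary is the quotient of a polydisc with some coordinate hyperplanes by a finite group. Hence $X$ and its strata are normal and satisfy Poincar\'e duality rationally, and the closure of a stratum is a union of strata.

A dual graph of genus one is either a tree with one vertex of genus one, or has only vertices of genus zero and a unique cycle. For a vertex $v$ of valence $n(v)$, put
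\[ P_v=\begin{cases} M_{n(v)}(N) & \text{if $v$ has genus one,}\\ C_{n(v)-2}(N) & \text{if $v$ lies on the cycle,}\\ M_{0,n(v)} & \text{otherwise.}\end{cases} \]

\begin{lem}\label{vertex}
Let $S$ be a stratum of $X$, and put $P=\prod_vP_v$ and $\overline P=\prod_v\overline P_v$, the products taken over the vertices of its dual graph. The gluing map lifts to a finite map $\xi\colon\overline P\to X$ with image $\overline S$, and $\xi^{-1}(S)=P$.
\end{lem}

\begin{proof}
There is a multicurve cutting $\Sigma$ into pieces $\Sigma_v$ such that $S$ is the image of the product of the Teichm\"uller spaces of the pieces. We claim that every element of the orbifold fundamental group of $P_v$ is represented by a diffeomorphism $\phi$ of $\Sigma_v$, fixing the boundary, whose extension by the identity acts trivially on $H_1(\Sigma,\Z/N)$.

Suppose that $v$ is not on a cycle. All boundary curves of $\Sigma_v$ then separate $\Sigma$, so $H_1(\Sigma)$ is generated by $H_1(\Sigma_v)$ and by classes supported outside $\Sigma_v$. It suffices that $\phi$ act trivially on $H_1(\Sigma_v,\Z/N)$. In genus zero this is automatic, and in genus one it is the condition defining $P_v$.

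Suppose that $v$ is on the cycle. Then $\Sigma_v$ is an annulus with $m=n(v)-2$ holes; let $\delta_i$ be the class of a loop around the $i$th hole. The group $H_1(\Sigma)$ is generated by the homology of the pieces, which $\phi$ fixes, and by a curve $b$ that crosses the annulus once. Lift a loop in $C_m(N)$ to a loop $(y_1,\ldots,y_m)$ in $\C^m$. The points $y_i^N$ trace out a braid in $\C^\times$ whose winding numbers $w_i$ around the origin are divisible by $N$. Extending the braid to a compactly supported isotopy of $\C^\times$ gives a representative $\phi$. The $i$th hole crosses $b$ algebraically $w_i$ times, so $\phi(b)-b=\pm\sum w_i\delta_i$, which is zero modulo $N$. This proves the claim.

The extensions belong to $\Lambda$, so we get a finite surjective map $P\to S$ over the gluing map. It extends to $\overline P$, because $\overline P$ is normal and $X$ is finite over $\Mb_{1,n}$. Points of $\overline P\setminus P$ correspond to curves with more nodes, so they do not map to $S$.
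\end{proof}

Since $\xi$ is finite and lies over the gluing map, it sends closures of strata onto closures of strata. So the cycles $\xi_*\pr_v^*\rho$ of the introduction are combinations of strata. The pullback in (R4) is flat pullback on the stack of admissible covers, which is flat over $\MM_{1,m}$ by \cite{acv}.

\subsection{The two lowest weights}

Here are the two results that we need about the vertex of genus one.

\begin{thm}\label{pure}
Only the Hodge types $(k,0)$ and $(0,k)$ occur in $\gr^W_kH^k(M_m(N))$. If $N\leq2$, this group vanishes for even $k>0$.
\end{thm}

\begin{thm}\label{next}
The space $H^1(M_m(N))^{1,1}$ is spanned by the classes $\dlog u$, where $u$ is a modular or an elliptic unit. For $p\geq2$, the pullback
\[ H^{2p-1}(M_{1,m})^{p,p}\longrightarrow H^{2p-1}(M_m(N))^{p,p} \]
is an isomorphism.
\end{thm}

The source of this map is known by \cite[Theorems 1.3 and 1.4]{petersen}.

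\begin{thm}[Petersen]\label{levelone}
The group $\gr^W_{2p}H^{2p-1}(M_{1,m})$ vanishes unless $p=2$ and $m\geq4$. In that case it is spanned by the pullbacks of $\gr^W_4H^3(M_{1,4})$ along forgetful maps. The latter space is a line, and its image in $\gr_4^WH^4(\Mb_{1,4},M_{1,4})$ is spanned by the class of Getzler's relation, viewed as a cycle on the boundary.
\end{thm}

We use Borel--Moore homology. Recall that $\HB_i(Z)$ has weights at least $-i$. Thus $\HB_{2j}(Z)^{-j,-j}$ is a subspace of $\HB_{2j}(Z,\C)$, and it contains the classes of the $j$-dimensional cycles on $Z$.

\begin{lem}\label{product}
Let $P$ be as in Lemma \ref{vertex}, and put $\partial P=\overline P\setminus P$.
\begin{enumerate}[(i)]
\item Theorem \ref{pure} holds with $P$ in place of $M_m(N)$.
\item The image of the boundary map $\HB_{2j+1}(P)^{-j,-j}\to\HB_{2j}(\partial P)^{-j,-j}$ lies in the span of the classes of the cycles $\pr_v^*\rho$, with $\rho$ a basic relation.
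\end{enumerate}
\end{lem}

\begin{proof}
Write $P=P'\times P''$, where $P'$ is the factor of genus one, or a point if there is none. The factors of $P''$ are complements of hyperplane arrangements. By \cite{brieskorn}, their cohomology is generated by the classes $\dlog u$ with $u$ as in (R1). So $H^i(P'')$ has type $(i,i)$, and the K\"unneth formula gives
\begin{align*}
\gr^W_kH^k(P)&=\gr^W_kH^k(P'),\\
\gr^W_{k+1}H^k(P)&=\gr^W_{k+1}H^k(P')\ \oplus\ \gr^W_{k-1}H^{k-1}(P')\otimes H^1(P'').
\end{align*}
The first line proves (i). In the second line take $k=2p-1$. By Theorem \ref{pure}, the last summand has no part of type $(p,p)$ unless $p=1$. Therefore
\[ H^{2p-1}(P)^{p,p}=\bigoplus_v\pr_v^*H^{2p-1}(P_v)^{p,p}. \]

Put $p=\dim P-j$. Up to a Tate twist, Poincar\'e duality identifies the map in (ii) with the $(p,p)$-part of the connecting map $H^{2p-1}(P)\to H^{2p}(\overline P,P)$. We apply Theorems \ref{next} and \ref{levelone}. For $p\geq3$ the source vanishes. For $p=1$ it is spanned by the classes $\dlog u$ with $u$ as in (R1)--(R3), and the image of $\dlog u$ is a multiple of the class of the divisor of $u$. For $p=2$ it is spanned by pullbacks along maps of pairs $(\overline P,P)\to(\Mb_{1,4},M_{1,4})$. Connecting maps and cycle classes with support commute with these pullbacks, so we obtain the relations (R4).
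\end{proof}

\subsection{Generators and relations}

Let $Z$ be a locally closed union of strata of $X$, and $S$ a stratum that is open in $Z$. We have an exact sequence of mixed Hodge structures
\begin{equation}\label{les}
\HB_{i+1}(S)\to\HB_i(Z\setminus S)\to\HB_i(Z)\to\HB_i(S).
\end{equation}
The map $P\to S$ is finite and surjective and $S$ is normal. By the transfer, $\xi_*\colon\HB_i(P)\to\HB_i(S)$ is surjective.

\begin{cor}\label{A}
Assertion \textup{(A)} holds. If $N\leq2$, all even cohomology of $X$ is tautological.
\end{cor}

\begin{proof}
Let $U$ be the union of the strata of codimension less than $c$. The kernel of $H^k(X)\to H^k(U)$ is the image of $\HB_{2n-k}(X\setminus U)(-n)$. Since $\dim(X\setminus U)\leq n-c$, its Hodge types $(p,q)$ satisfy $p,q\geq c$.

The image of $H^k(X)$ lies in $W_kH^k(U)$, and $H^k(U)=\HB_{2n-k}(U)(-n)$. Apply \eqref{les} repeatedly. It shows that every Hodge type of $W_kH^k(U)$ occurs in $(\gr^W_{k-2i}H^{k-2i}(P))(-i)$, where $P$ belongs to a stratum of some codimension $i<c$. By Lemma \ref{product}(i), this type is $(k-i,i)$ or $(i,k-i)$. So all $H^{p,q}$ with $p,q\geq c$ lie in the kernel.

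For $k=2c$, the kernel is spanned by the classes of the components of $X\setminus U$, which are the closures of the strata of codimension $c$. If moreover $N\leq2$, then Lemma \ref{product}(i) gives $W_kH^k(U)=0$, and the kernel is all of $H^k(X)$.
\end{proof}

\begin{cor}\label{B}
Assertion \textup{(B)} holds.
\end{cor}

\begin{proof}
The cycles $\xi_*\pr_v^*\rho$ are rationally equivalent to zero, so they are relations. For the converse we may use complex coefficients. Let $Z$ be a closed union of strata. We show, by induction on the number of strata in $Z$, that a combination $z$ of $j$-dimensional strata of $Z$ with zero class in $\HB_{2j}(Z,\C)$ is a combination of the cycles $\xi_*\pr_v^*\rho$.

Choose a stratum $S$ that is open in $Z$. If $\dim S=j$, restriction to $S$ shows that its coefficient in $z$ is zero. So in any case $z$ is a cycle on $Z\setminus S$. By \eqref{les}, its class there is the boundary of an element of $\HB_{2j+1}(S)^{-j,-j}$, which we lift to $\HB_{2j+1}(P)^{-j,-j}$. The proper map $\xi\colon\overline P\to Z$ satisfies $\xi^{-1}(Z\setminus S)=\partial P$, so it commutes with the boundary maps. By Lemma \ref{product}(ii), we can subtract from $z$ a combination of the cycles $\xi_*\pr_v^*\rho$ so that the result has zero class in $\HB_{2j}(Z\setminus S,\C)$. The inductive hypothesis applies to this difference.
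\end{proof}

It remains to see that the tautological classes form a ring. We use the usual excess intersection argument, cf.\ \cite{gp,svz}, in a form that will be needed again in Section \ref{nonabelian}.

\begin{lem}\label{restrict}
Let $G$ be a finite group and $g\leq1$. Let $\mathcal Z$ be the normalization of the closure of a stratum of $\MM_{g,n}(BG)$. The pullback to $\mathcal Z$ of a tautological class is rationally equivalent to a combination of strata of $\mathcal Z$.
\end{lem}

\begin{proof}
The stack $\MM_{g,n}(BG)$ is smooth and its boundary has normal crossings \cite{acv}. By the excess intersection formula, the pullback of the class of a stratum is a sum of classes pushed forward from finite covers of closures of strata of $\mathcal Z$. Each is a product of first Chern classes of normal bundles to branches of the boundary. At a node with ramification index $r$ this Chern class is $-(\psi'+\psi'')/r$, where $\psi'$ and $\psi''$ are the cotangent classes of the two branches of the base curve.

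On $\MM_{0,m}$ and $\MM_{1,m}$, every $\psi$-class is a combination of boundary divisors. By induction on the dimension, every monomial in the $\psi$-classes is a combination of strata. Such a combination pulls back to a combination of strata on any of the finite covers in question.
\end{proof}

\begin{cor}
If $X$ has homology level $N$, the tautological classes form a subring $R^\bullet(X)\subset\CH^\bullet(X)$. The cycle class map gives isomorphisms $R^p(X)\otimes\C\cong H^{p,p}(X)$, and $R^\bullet(X)$ is Gorenstein with socle in degree $n$.
\end{cor}

\begin{proof}
For $\Mb_n(N)$ the first statement follows from Lemma \ref{restrict}. For a quotient of $\Mb_n(N)$ it follows by taking invariants. The cycle class map is surjective onto $H^{p,p}$ by Corollary \ref{A}. It is injective by Corollary \ref{B}, since the relations hold in the Chow group. Finally, the cup product pairs $H^{p,p}(X)$ perfectly with $H^{n-p,n-p}(X)$.
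\end{proof}

\begin{ex}
Let $X$ be the coarse space of double covers of a genus one curve branched at two marked points. Its interior parametrizes pairs $(E,q)$ with $2q\neq0$. There are four boundary divisors. On $D_0$ and $D_2$, the point $q$ has become zero and a point of order two, respectively. On $B_0$ and $B_1$ the base curve is irreducible and nodal, and the cover is unramified and ramified over the node, respectively. Expanding the unit $\wp'(q)^4/\Delta$ along the boundary gives
\[ 2D_2+2B_1=6D_0+B_0. \]
This relation is not pulled back from $\Mb_{1,2}$, where the two boundary divisors are independent. It does not come from a modular unit either, since it involves $D_0$. So (R3) cannot be omitted.
\end{ex}

\begin{rem}
The even cohomology is not tautological in general. For $N\geq4$ the space $\Mb_2(N)$ is birational to the elliptic modular surface of level $N$, which has nonzero holomorphic $2$-forms \cite{shioda}.
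\end{rem}

\section{The fibration over the modular curve}\label{modular}

We now reduce Theorems \ref{pure} and \ref{next} to statements about a single elliptic curve.

Let $Y=[\mathbf H/\Gamma(N)]$ be the open modular curve, and $\mathcal E\to Y$ the universal elliptic curve. We replace $M_m(N)$ by the corresponding open substack $\M$ of the fiber power $\mathcal E^{m-1}$, which has the same rational cohomology. If $N\leq 2$, then $Y$ is a stack, and the facts quoted below are obtained by passing to a finite Galois cover and taking invariants.

Let us first construct the functions $u_a$. For $0\neq a\in E[N]$, the line bundle $\mathcal O(N[a]-N[0])$ is trivial on the fibers of $\mathcal E$. It is therefore pulled back from its restriction to the zero section, which is the $N$th power of the Hodge bundle. The discriminant trivializes the twelfth power of the Hodge bundle, so $12N([a]-[0])$ is principal.

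The fiber of $\pi\colon\M\to Y$ over $E$ is
\[ F_N=\{(q_2,\ldots,q_m)\in E^{m-1}\mid q_i-q_j\notin E[N]\text{ for }1\leq i<j\leq m\}, \]
where $q_1=0$. The group $T=E[N]^{m-1}$ acts freely on $F_N$ by translations, and multiplication by $N$ identifies the quotient with $F_1$. Identifying $E$ with $\mathbf R^2/\Z^2$, we have topologically
\begin{equation}\label{quot}
\M=[(\mathbf H\times F_N)/\Gamma(N)],\qquad \M_{1,m}=[(\mathbf H\times F_N)/(\SL_2(\Z)\ltimes T)].
\end{equation}
In particular $\pi$ is a locally trivial fibration, and $\M\to\M_{1,m}$ is Galois with group $\SL_2(\Z/N)\ltimes T$.

The local systems $R^q\pi_*\Q$ are admissible variations of mixed Hodge structure. As $Y$ is an open curve, the Leray spectral sequence gives short exact sequences
\begin{equation}\label{leray}
0\to H^1(Y,R^{k-1}\pi_*\Q)\to H^k(\M)\to H^k(F_N)^{\Gamma(N)}\to0,
\end{equation}
which respect the mixed Hodge structures \cite{saito}. Let $\V$ be the variation on $Y$ with fiber $H^1(E)$, and put $\V_a=\Sym^a\V$. We use the following form of the Eichler--Shimura theorem, for which see \cite{zucker}.

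\begin{lem}\label{es}
The only Hodge types occurring in $H^1(Y,\V_a)$ are the cuspidal types $(a+1,0)$ and $(0,a+1)$, and the Eisenstein type $(a+1,a+1)$.
\end{lem}

In the next section we prove four statements about the fiber.
\begin{enumerate}[(I)]
\item The variation $\gr^W_wH^q(F_N)$ vanishes for $w<q$, and is a direct sum of variations $\V_a(-b)$ with $a+2b=w$. The action of $\SL_2(\Z)$ on $\gr^W_wH^q(F_1)$ extends to an algebraic representation of $\SL_2$.
\item The variation $\gr^W_qH^q(F_N)$ is a direct sum of copies of $\V_q$.
\item For $q\geq1$, the cokernel of $\gr^W_{q+1}H^q(F_1)\hookrightarrow\gr^W_{q+1}H^q(F_N)$ is a direct sum of copies of $\V_{q-1}(-1)$.
\item The space $\gr^W_2H^1(F_N,\C)$ is spanned by the classes $\dlog u_a(q_i-q_j)$.
\end{enumerate}

\begin{prop}\label{reduction}
Statements \textup{(I)--(IV)} imply Theorems \ref{pure} and \ref{next}.
\end{prop}

\begin{proof}
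Let $K^k$ be the left-hand term of \eqref{leray}. By (I) and (II), it has a filtration whose graded pieces are quotients of groups $H^1(Y,\V_a)(-b)$ with
\[ a+2b\geq k-1,\qquad\text{and with $b=0$ if equality holds.} \]
The cuspidal classes of such a piece have weight $a+2b+1\geq k$. Its Eisenstein classes have weight $2a+2b+2\geq k+1+a$.

Consider weight $k$, with $k>0$. By (II), $\gr^W_kH^k(F_N)$ has no invariants, so $\gr^W_kH^k(\M)=\gr^W_kK^k$. Only cuspidal classes with $b=0$ and $a=k-1$ contribute to this group, and their types are $(k,0)$ and $(0,k)$. If $N\leq2$ and $k$ is even, then $-1\in\Gamma(N)$ acts by $-1$ on $\V_{k-1}$, which therefore has no cohomology. This proves Theorem \ref{pure}.

Now let $k=2p-1$, and consider type $(p,p)$. Cuspidal classes never have this type. An Eisenstein class has weight $k+1$ only if $a=0$ and $a+2b=k-1$, which forces $b=0$ and $k=1$.

Suppose that $p=1$. Then $K^1=H^1(Y)$, and taking residues identifies $H^1(Y)^{1,1}$ with the space of divisors of degree zero supported on the cusps. By the Manin--Drinfeld theorem \cite{drinfeld}, this space is spanned by divisors of modular units. Together with (IV), this proves the first part of Theorem \ref{next}.

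Suppose that $p\geq2$. We have shown that restriction to a fiber is an injection
\[ H^k(\M)^{p,p}\hookrightarrow\bigl(\gr^W_{k+1}H^k(F_N,\C)\bigr)^{\Gamma(N)}. \]
By \eqref{quot} it is equivariant for $\SL_2(\Z)\ltimes T$. Since $k>1$, the cokernel in (III) has no invariants. So the target is contained in $\gr^W_{k+1}H^k(F_1,\C)$, on which $T$ acts trivially. Since $\Gamma(N)$ is Zariski dense in $\SL_2$, statement (I) shows that $\SL_2(\Z)$ also acts trivially on the target. Hence the Galois group of $\M\to\M_{1,m}$ acts trivially on $H^k(\M)^{p,p}$. This is the second part of Theorem \ref{next}.
\end{proof}

\section{Configurations of points modulo torsion}\label{fiber}

The space $F_N$ is the complement in $E^{m-1}$ of the divisors
\[ D_{ij}^a=\{q_i-q_j=a\},\qquad i<j,\quad a\in E[N]. \]
Every nonempty intersection $L$ of these divisors is a translate, by an $N$-torsion point, of a subgroup isomorphic to a power of $E$. Near any point the divisors look like a hyperplane arrangement.

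\subsection{The spectral sequence of the arrangement}

The Leray spectral sequence of $F_N\subset E^{m-1}$ is described by Bibby \cite{bibby} and Dupont \cite{dupont}, who generalize work of Totaro \cite{totaro} on configuration spaces. It is a multiplicative spectral sequence of mixed Hodge structures with
\[ E_2^{s,t}=\bigoplus_{\operatorname{codim}L=t}H^s(L)(-t)\otimes\mathrm{OS}_L\ \Longrightarrow\ H^{s+t}(F_N). \]
Here $\mathrm{OS}_L$ is the top degree part of the Orlik--Solomon algebra of the divisors containing $L$. The term $E_2^{s,t}$ is pure of weight $s+2t$. So $d=d_2$ is the only differential, and
\[ \gr^W_{q+t}H^q(F_N)=E_3^{q-t,t}. \]

We only need the two bottom rows explicitly. They are
\[ E_2^{\bullet,0}=H^\bullet(E^{m-1}),\qquad E_2^{\bullet,1}=\bigoplus_{i<j,\,a}H^\bullet(D_{ij}^a)\,\omega_{ij}^a, \]
where $\omega_{ij}^a$ has type $(1,1)$. The bottom row acts on the next one by restriction. The differential is given by $d\omega_{ij}^a=\Delta_{ij}$, the class of $D_{ij}^a$, which does not depend on $a$.

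Let $E$ vary over $Y$. The $N$-torsion is constant, so each $L$ moves in a smooth proper family and $\mathrm{OS}_L$ is a constant local system. Thus the terms $E_2^{s,t}$ are polarizable variations of Hodge structure, and they are direct sums of variations $\V_a(-b)$. The same then holds for their subquotients. For $N=1$ the group $\SL_2(\Z)$ preserves each $L$, and acts algebraically on its cohomology. This proves (I).

\subsection{The two bottom rows}

Write $H^1(E^{m-1})=V\otimes U$, where $V=H^1(E)$ and $U$ has basis $x_2,\ldots,x_m$. Put $x_1=0$. Then
\[ H^2(E^{m-1})=(\wedge^2V\otimes\Sym^2U)\oplus(\Sym^2V\otimes\wedge^2U). \]
The class $\Delta_{ij}$ is the pullback of the class of a point along $q_i-q_j$. So it equals $\theta\otimes(x_i-x_j)^2$, for a fixed generator $\theta$ of $\wedge^2V$. The $\binom m2$ squares $(x_i-x_j)^2$ form a basis of $\Sym^2U$. Hence
\begin{equation}\label{basis}
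\text{the classes $\Delta_{ij}$ form a basis of $\wedge^2V\otimes\Sym^2U$.}
\end{equation}

\begin{prop}\label{row0}
Statements \textup{(II)} and \textup{(IV)} hold.
\end{prop}

\begin{proof}
The algebra $E_3^{\bullet,0}$ is the quotient of $\wedge^\bullet(V\otimes U)$ by the ideal generated by the $\Delta_{ij}$. By \eqref{basis}, the product $(v\otimes x)(v'\otimes x')$ in this algebra is symmetric in $v$ and $v'$. So the surjection $V^{\otimes q}\otimes U^{\otimes q}\to E_3^{q,0}$ factors through $\Sym^qV\otimes U^{\otimes q}$. This proves (II).

Again by \eqref{basis}, the kernel of $d$ on $E_2^{0,1}$ is spanned by the differences $\omega_{ij}^a-\omega_{ij}^0$. The map $H^1(F_N)\to E_2^{0,1}$ is given by residues, so it sends $\dlog u_a(q_i-q_j)$ to a nonzero multiple of $\omega_{ij}^a-\omega_{ij}^0$. This proves (IV).
\end{proof}

\begin{prop}\label{row1}
Statement \textup{(III)} holds.
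\end{prop}

\begin{proof}
The image of $\gr^W_{q+1}H^q(F_1)$ is the subspace of $T$-invariants in $E_3^{q-1,1}$. The group $T$ acts trivially on $H^\bullet(E^{m-1})$. For fixed $i$ and $j$, it permutes the elements $\omega_{ij}^a$ transitively; let $\overline\omega_{ij}$ be their average.

The restriction maps $H^\bullet(E^{m-1})\to H^\bullet(D_{ij}^a)$ are surjective. So a cocycle $z\in E_2^{q-1,1}$ can be written as $\sum\alpha_{ij}^a\omega_{ij}^a$ with $\alpha_{ij}^a\in H^{q-1}(E^{m-1})$. Its average $\overline z$ under $T$ is an invariant cocycle, and
\[ z-\overline z=\sum\alpha_{ij}^a\,(\omega_{ij}^a-\overline\omega_{ij}). \]
In each term on the right, both factors are cocycles. Hence the multiplication map
\[ E_3^{q-1,0}\otimes E_3^{0,1}\longrightarrow E_3^{q-1,1}\big/(E_3^{q-1,1})^T \]
is surjective. The first factor is a sum of copies of $\V_{q-1}$, by (II). The second is a sum of copies of the constant variation $\Q(-1)$.
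\end{proof}

By Proposition \ref{reduction}, this completes the proofs of Theorems \ref{pure} and \ref{next}, and so of (A) and (B).

\section{Non-abelian groups}\label{nonabelian}

We turn to (C). Suppose first that $G$ is abelian. The case $g=1$ is contained in (A). For $g=0$ the pure mapping class group acts trivially on homology, so every component of $\MM_{0,n}(BG)$ has coarse space $\Mb_{0,n}$, and Keel's theorem applies. What remains is the following statement.

\begin{thm}\label{C}
Let $G$ be a non-abelian finite group and $g\in\{0,1\}$. For some $n$, there is a component of $\MM_{g,n}(BG)$ that parametrizes connected covers and carries a non-tautological algebraic cohomology class.
\end{thm}

As in \cite{gp}, we detect the class by an odd K\"unneth component on the boundary. The main point is that every non-abelian group produces odd cohomology. In the next two lemmas, covers are allowed to be disconnected.

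\begin{lem}\label{odd}
If $G$ is not abelian, then some component $X_1$ of some $\MM_{0,n}(BG)$, on which the last marking is unramified, has nonzero odd cohomology.
\end{lem}

\begin{proof}
Let $G'\subset G$ be a minimal non-abelian subgroup. It is solvable \cite{mm}, so it has a normal subgroup $A$ of prime index $\ell$, and $A$ is abelian by minimality. Choose $t\in G'\setminus A$. Some $a\in A$ does not commute with $t$. The centralizer of $a$ in $G'$ is then exactly $A$, and $a$ and $t$ generate $G'$. Put $k=\ell$ if $\ell$ is odd, and $k=10$ if $\ell=2$. Let $X_1$ be the component containing a cover of $\PP^1$ with monodromy
\[ (t,t,t^{-2}a^{-k},\underbrace{a,\ldots,a}_{k},1)\quad\text{or}\quad(t,t,t,t^{-3}a^{-k},\underbrace{a,\ldots,a}_{k},1), \]
according as $\ell$ is odd or even. Denote by $x_1,\ldots,x_k$ the markings that correspond to the $k$ entries $a$.

Let $C\to\PP^1$ be a cover in the interior of $X_1$. Choose a point $c\in C$ over $x_1$. Let $C_0$ be the component of $C$ through $c$, let $G_0\subset G$ be its stabilizer, and let $a_0$ be the distinguished generator of the inertia group of $c$. The pair $(G_0,a_0)$ is conjugate to $(G',a)$. If $A_0$ is the centralizer of $a_0$ in $G_0$, then $D=C_0/A_0$ is a cyclic cover of $\PP^1$ of degree $\ell$. It is branched exactly at the first three markings if $\ell$ is odd, and at the first four if $\ell=2$. For each $i$, the points of $C_0$ over $x_i$ with distinguished inertia generator $a_0$ form a single $A_0$-orbit, and so give a point $d_i\in D$ over $x_i$. These statements are clear for the displayed monodromy, and they are preserved under deformation.

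Two choices of $c$ differ by an element of $G$, which induces an isomorphism over $\PP^1$ between the resulting tuples $(D,d_1,\ldots,d_k)$. The construction works in families.

Suppose that $\ell$ is odd, and place the first three markings at $0,1,\infty$. Then $D$ is isomorphic over $\PP^1$ to a fixed curve $D_0$ of genus $(\ell-1)/2>0$, and the isomorphism is unique up to deck transformations. We obtain a morphism from the interior of $X_1$ to the quotient $D_0^\ell/(\Z/\ell)$ by the diagonal action. It is dominant, because the $x_i$ move freely. Let $\eta\neq0$ be a holomorphic $1$-form on $D_0$ that is an eigenvector for $\Z/\ell$. Then $\pr_1^*\eta\wedge\cdots\wedge\pr_\ell^*\eta$ is a nonzero invariant $\ell$-form.

Suppose that $\ell=2$. Then $D$ has genus one. We mark it by $d_1,\ldots,d_{10}$ and by the point over the first branch point, and obtain a morphism to $M_{1,11}$. The pointed curve determines the configuration of the first fourteen markings on $\PP^1$ up to finitely many choices. So the image has dimension eleven, and the morphism is dominant. The cusp form of weight twelve gives a nonzero holomorphic $11$-form on $\Mb_{1,11}$.

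In both cases we have a dominant rational map from $X_1$ to a projective variety with finite quotient singularities on which $h^{j,0}\neq0$ for some odd $j$. For such varieties $h^{j,0}$ can be computed on a resolution. Hence $h^{j,0}(X_1)\neq0$.
\end{proof}

\begin{lem}\label{bridge}
Let $X_1$ and $X_2$ be components of spaces of admissible $G$-covers, with base curves of genus $0$ and $g\leq1$ respectively, each with an unramified last marking. There are a component $X'$ of genus $g$ with an unramified last marking, and algebraic correspondences
\[ \Phi\colon H^\bullet(X_1\times X_2)\to H^{\bullet+2}(X'),\qquad\Psi\colon H^{\bullet+2}(X')\to H^\bullet(X_1\times X_2), \]
such that $\Psi\Phi$ is the identity and $\Psi$ maps tautological classes to combinations of products of strata. If the covers in $X_2$ are connected, then so are those in $X'$.
\end{lem}

\begin{proof}
We work with stacks. Glue a cover in $X_1$ to a cover in $X_2$ along an equivariant bijection between the fibers over the last markings. The result is connected if the second cover is. It lies on a boundary divisor $B$ of some component $X$ of genus $g$. This divisor is smooth, since a stable curve has at most one node cutting off a subcurve of genus zero with a given set of markings. Restricting covers to the two sides of the node gives a proper surjective map $r\colon B\to X_1\times X_2$ with finite fibers.

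Let $\pi\colon X'\to X$ be the universal twisted base curve. Then $X'$ is the component of covers with one more marking, which is unramified. The preimage $\pi^{-1}(B)$ is the union of two smooth divisors $B_1$ and $B_2$, one for each side of the node. The node is unramified, so they meet transversally, along a section over $B$. Let $j_i\colon B_i\to X'$ be the inclusions and $\pi_i\colon B_i\to B$ the projections, and put
\[ \Phi=j_{1*}\pi_1^*r^*,\qquad\Psi=\frac1{\deg r}\,r_*\pi_{2*}j_2^*. \]
By transversality, $j_2^*j_{1*}\pi_1^*$ is the pushforward along a section of $\pi_2$. Hence $\Psi\Phi$ is the identity. By Lemma \ref{restrict}, $j_2^*$ maps tautological classes to combinations of strata. The map $r\pi_2$ sends the closure of a stratum onto the closure of a product of strata, which gives the claim about $\Psi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Take $X_1$ as in Lemma \ref{odd}. Let $X_2$ be any component of genus $g$ that parametrizes connected covers and has an unramified last marking. Lemma \ref{bridge} provides a component $X'$ and an injective algebraic correspondence
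\[ H^\bullet(X_1)\to H^\bullet(X_1\times X_2)\to H^{\bullet+2}(X'). \]
Its class $\alpha\in H^\bullet(X_1\times X')$ is algebraic. Since $X_1$ has odd cohomology, $\alpha$ has a nonzero K\"unneth component in $H^{\mathrm{odd}}(X_1)\otimes H^{\mathrm{odd}}(X')$. So $\alpha$ is not a combination of products of strata.

Apply Lemma \ref{bridge} again, now to $X_1$ and $X'$. We get a component $X''$ of genus $g$ parametrizing connected covers, and an algebraic class $\Phi(\alpha)$ on it. If this class were tautological, then $\alpha=\Psi\Phi(\alpha)$ would be a combination of products of strata.
\end{proof}

\end{document}
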